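\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\into}{\int_\Omega}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Partial blow-up for the $SU(3)$ Toda system]{Partial blow-up for the $SU(3)$ Toda system\\ at every non-resonant mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the $SU(3)$ Toda system. In a generic multiply connected planar domain, for every $k\in\N$ and every $\rho_2\notin4\pi\N$, we find solutions whose first component blows up at exactly $k$ points while the second has mass $\rho_2$ and stays bounded above. No uniqueness, nondegeneracy or stability hypothesis is made. If $k=1$ or $\rho_2<4\pi$, the domain need not be generic. For simply connected domains we obtain the optimal range of $(k,\rho_2)$, and we show that genericity cannot be dropped there.
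\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $\rho_1,\rho_2>0$. We are interested in the $SU(3)$ Toda system
\begin{equation}\label{toda}
\begin{cases}
-\Delta u_1=2\mu_1-\mu_2&\text{in }\Omega,\\
-\Delta u_2=2\mu_2-\mu_1&\text{in }\Omega,\\
u_1=u_2=0&\text{on }\pa\Omega,
\end{cases}
\qquad \mu_i=\rho_i\frac{e^{u_i}}{\into e^{u_i}},
\end{equation}
which comes from the theory of holomorphic curves and from non-abelian Chern--Simons models. By \cite{jlw,lwz}, at a blow-up point the measures $\mu_1,\mu_2$ develop atoms whose masses are, up to order, of one of three kinds:
\begin{enumerate}
\item[a)] $(4\pi,0)$, partial blow-up;
\item[b)] $(8\pi,4\pi)$, asymmetric blow-up;
\item[c)] $(8\pi,8\pi)$, full blow-up.
\end{enumerate}

D'Aprile, Pistoia and Ruiz \cite{dpr} constructed solutions with $k$ points of partial blow-up, with $\rho_2$ fixed and $\rho_1\to4\pi k$. Write $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ for the Dirichlet Green function. The limit profile is described by distinct points $\xi_1,\dots,\xi_k\in\Omega$ and a function $z$ solving the \emph{shadow system}
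\begin{equation}\label{shadow}
\begin{cases}
-\Delta z=2\rho_2\dfrac{he^z}{\into he^z}\ \text{ in }\Omega,\qquad z=0\ \text{ on }\pa\Omega,\qquad h=e^{-4\pi\sum_iG(\cdot,\xi_i)},\\[2mm]
\nabla_x\Big(8\pi H(x,\xi_i)+8\pi\sum_{j\ne i}G(x,\xi_j)-\tfrac12z(x)\Big)\Big|_{x=\xi_i}=0,\qquad i=1,\dots,k.
\end{cases}
\end{equation}
Their theorem has two hypotheses. The first equation must have a unique and nondegenerate solution, and a reduced function of the points must have a $C^1$-stable critical set. These are verified in \cite{dpr} in two cases: $\Omega$ simply connected, $k=1$ and $\rho_2<4\pi$; and $\Omega$ not simply connected, with $\rho_2$ small.

Later results for larger $\rho_2$ concern surfaces, and multiply $e^{u_1},e^{u_2}$ by weights which can be chosen suitably. Lee, Lin, Wei and Yang \cite{llwy} treated one bubble on closed surfaces. Hu, Ahmedou and Bartsch \cite{hab} treated several bubbles under Neumann conditions, for generic weights. Recently Lee, Li, Wei, Yang and Zhang \cite{llwyz} computed the Leray--Schauder degree on closed surfaces for all non-resonant parameters. For the weights they select, both a) and b) contribute to the jumps of the degree. In \eqref{toda} there are no weights to select, and a jump of the degree does not say which kind of blow-up occurs. Moreover, for Euler characteristic zero the degree of \cite{llwyz} has no jumps.

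Let $\N=\{1,2,\dots\}$. We call a pair $(k,\rho_2)$ with $k\in\N$ and $\rho_2\in(0,\infty)\setminus4\pi\N$ \emph{admissible} for $\Omega$ in each of the following cases:
\begin{itemize}
\item $\Omega$ is not simply connected, with no further restriction;
\item $\Omega$ is simply connected, $k=1$ and $\rho_2<8\pi$;
\item $\Omega$ is simply connected, $k=2$ and $4\pi<\rho_2<8\pi$.
\end{itemize}
In Section 2 we define a class of \emph{exceptional} domains, which depends neither on $k$ nor on $\rho_2$. Let
$$w_{\delta,\xi}(x)=\log\frac{8\delta^2}{(\delta^2+|x-\xi|^2)^2},$$
and let $Pw_{\delta,\xi}\in H^1_0(\Omega)$ have the same Laplacian as $w_{\delta,\xi}$. Our main result is the following.

\begin{thm}\label{main}
Let $(k,\rho_2)$ be admissible for $\Omega$. Suppose that $k=1$, or $\rho_2<4\pi$, or $\Omega$ is not exceptional. Then for every small $\la>0$ problem \eqref{toda} has a solution $u^\la$, with parameters $\rho_1^\la=\la\into e^{u_1^\la}$ and $\rho_2$, such that:
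\begin{enumerate}
\item $\rho_1^\la\to4\pi k$ as $\la\to0$, and $u_2^\la$ is uniformly bounded above.
\item Every sequence $\la\to0$ has a subsequence along which, in $H^1_0(\Omega)$,
\begin{equation}\label{expansion}
u_1^\la=\sum_{i=1}^kPw_{\delta_i,\xi_i^\la}-\frac z2+o(1),\qquad
u_2^\la=z-\frac12\sum_{i=1}^kPw_{\delta_i,\xi_i^\la}+o(1).
\end{equation}
Here $\la/C\le\delta_i^2\le C\la$, $\xi_i^\la\to\xi_i$, the points $\xi_i\in\Omega$ are distinct, and $(z,\xi_1,\dots,\xi_k)$ solves \eqref{shadow}.
\end{enumerate}
\end{thm}

To measure the exceptional class, fix a smooth bounded domain $\Omega_0$ and a closed disk containing $\overline\Omega_0$ in its interior. Let $\Theta$ be the set of smooth vector fields $\theta$ supported in that disk with $\sup|D\theta|<1$, and put $\Omega_\theta=(\mathrm{id}+\theta)(\Omega_0)$. With the $C^\infty$ topology, $\Theta$ is an open subset of a separable Fr\'echet space, so it is a Baire space.

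\begin{thm}\label{generic}
The set of $\theta\in\Theta$ for which $\Omega_\theta$ is exceptional is meagre. If $\Omega$ is not exceptional, no sequence of solutions of \eqref{toda} with $\rho^n\to\rho$ and $\rho_2\in(0,\infty)\setminus4\pi\N$ has a point of asymmetric blow-up.
\end{thm}

Asymmetric blow-up with such parameters was constructed in symmetric domains in \cite{dpr2}. Theorem \ref{generic} shows that the symmetry assumed there cannot simply be removed. Our last result shows that both restrictions made for simply connected domains are needed.

\begin{thm}\label{disk}
Let $\Omega$ be the unit disk, $k\in\N$ and $\rho_2\in(0,\infty)\setminus4\pi\N$.
\begin{enumerate}
\item If $(k,\rho_2)$ is not admissible, \eqref{toda} has no solution with parameters near $(4\pi k,\rho_2)$. The same holds in all domains sufficiently $C^1$-close to the disk.
\item There is $\varepsilon>0$ such that, if $4\pi<\rho_2<4\pi+\varepsilon$, every blowing-up sequence with parameters tending to $(8\pi,\rho_2)$ blows up only at the origin, and asymmetrically.
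\end{enumerate}
\end{thm}

Two cases are left open. We do not treat $\rho_2\in4\pi\N$. In an exceptional multiply connected domain, with $k\ge2$ and $\rho_2>4\pi$, we still obtain blowing-up solutions (Theorem \ref{general}), but we cannot exclude that some of their blow-up points are asymmetric. Also, unlike \cite{dpr}, we do not prescribe which solution of \eqref{shadow} appears in the limit.

The proofs use no finite dimensional reduction. We truncate the mass of the first component and find a critical point of the truncated energy by linking or by degree. The linking uses the test functions and the improved inequality of \cite{bjmr}, together with vanishing moments in the spirit of \cite{bmal}. We then show that each asymmetric point imposes one complex equation more than it has unknowns, and that perturbing the boundary destroys the solutions of this overdetermined problem.

Section 2 contains preliminaries and a version of Theorem \ref{main} valid in all domains. Section 3 derives the limit problem, and Section 4 constructs the solutions. Theorems \ref{main} and \ref{generic} are proved in Section 5, and Theorem \ref{disk} in Section 6.

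\section{Preliminaries. Statement of the general theorem}

We identify $\R^2$ with $\C$ and write $\pa,\bar\pa$ for the complex derivatives, $\nu$ for the outer normal, and $\G f=\into G(\cdot,y)f(y)\,dy$. Constants $C$ may change from line to line. Set
$$Q(a,b)=\tfrac13(2a_1\cdot b_1+2a_2\cdot b_2+a_1\cdot b_2+a_2\cdot b_1),\qquad K_i(u)=\log\into e^{u_i},$$
and give $E=H^1_0(\Omega)\times H^1_0(\Omega)$ the norm $\|u\|^2=\into Q(\nabla u,\nabla u)$. The solutions of \eqref{toda} are the critical points of $\frac12\|u\|^2-\rho_1K_1-\rho_2K_2$. By the Moser--Trudinger inequality, the $K_i$ are $C^1$, bounded on bounded sets, and have compact gradients. For a solution we put
$$U=\tfrac13(2u_1+u_2)=\G\mu_1,\qquad V=\tfrac13(u_1+2u_2)=\G\mu_2 .$$

For one homotopy we shall need the \emph{weighted system}, in which
$$\mu_i=\la_ie^{g+u_i},\qquad \la_i=\rho_i\Big/\into e^{g+u_i},$$
with $g\in C^\infty(\overline\Omega)$ harmonic. Let $X=x-y$ for a fixed $y$. Multiplying $-\Delta U=\mu_1$ by $X\cdot\nabla u_1$ and $-\Delta V=\mu_2$ by $X\cdot\nabla u_2$ gives, for $\omega\subset\Omega$, the Pohozaev identity
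\begin{equation}\label{poh}
\int_\omega(2+X\cdot\nabla g)(\mu_1+\mu_2)=\int_{\pa\omega}(X\cdot\nu)\big(\mu_1+\mu_2-\tfrac12Q(\nabla u,\nabla u)\big)+Q(u_\nu,X\cdot\nabla u).
\end{equation}
On $\pa\Omega$ the last integrand equals $(X\cdot\nu)\big(\mu_1+\mu_2+\frac12Q(u_\nu,u_\nu)\big)$.

Take $g=0$, $y=0$, $\omega=\Omega$, and suppose $x\cdot\nu>0$ on $\pa\Omega$. The vector $M=\int_{\pa\Omega}u_\nu$ satisfies $Q(M,M)=2(\rho_1^2-\rho_1\rho_2+\rho_2^2)$. The Cauchy--Schwarz inequality then gives the known necessary condition (see \cite{batmal})
\begin{equation}\label{star}
\rho_1^2-\rho_1\rho_2+\rho_2^2<2(\rho_1+\rho_2)\int_{\pa\Omega}\frac{1}{x\cdot\nu}.
\end{equation}

We shall use the following four results.

\smallskip\noindent\textbf{(A)} (Brezis--Merle \cite{bm}.) Let $f_n\ge0$ be measures of bounded mass, $x_0\in\overline\Omega$ and $q\ge1$. If $f_n(\Omega\cap B_{2r}(x_0))\le a<4\pi/q$, then $e^{\G f_n}$ is bounded in $L^q(\Omega\cap B_r(x_0))$.

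\smallskip\noindent\textbf{(B)} (\cite{jlw,lwz}.) Let $-\Delta f_1^n=2e^{f_1^n}-e^{f_2^n}$ and $-\Delta f_2^n=2e^{f_2^n}-e^{f_1^n}$ in a disk. Assume bounded masses, bounded oscillation on the boundary, and that the centre is the only blow-up point. Then the limit atoms of $(e^{f_1^n},e^{f_2^n})$ at the centre are $4\pi$ times one of $(1,0)$, $(0,1)$, $(2,1)$, $(1,2)$, $(2,2)$.

\smallskip\noindent\textbf{(C)} (Li \cite{li}.) Let $-\Delta f_n=a_ne^{f_n}$ in a disk, where $a_n$ converges in $C^1$ to a positive function. Assume that $f_n$ has bounded oscillation on the boundary and that $a_ne^{f_n}$ tends to a Dirac mass at the centre. Let $x_n$ be a maximum point of $f_n$ and set $8\delta_n^{-2}=(a_ne^{f_n})(x_n)$. Then $|\log(a_ne^{f_n})-w_{\delta_n,x_n}|\le C$.

\smallskip\noindent\textbf{(D)} (\cite[Section 4]{bjmr}; for $n_1=n_2=0$, \cite{jw}.) Let $\Sigma$ be a closed surface and $n_1,n_2\ge0$. For $i=1,2$, fix $n_i+1$ sets at positive mutual distances, and suppose that each carries at least a fixed positive fraction of $\int_\Sigma e^{u_i}$. Then for every $\varepsilon>0$, with $\bar u_i$ the mean of $u_i$,
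$$\sum_{i=1}^24\pi(n_i+1)\log\int_\Sigma e^{u_i-\bar u_i}\le\frac{1+\varepsilon}2\int_\Sigma Q(\nabla u,\nabla u)+C .$$

We now introduce the limit problem. Given distinct points $\xi_1,\dots,\xi_l,\eta_1,\dots,\eta_{l'}$ of $\Omega$ and $z\in C^\infty(\overline\Omega)$, set
\begin{equation}\label{Uv}
U_*=4\pi\sum_iG(\cdot,\xi_i)+8\pi\sum_jG(\cdot,\eta_j),\qquad v=z-4\pi\sum_iG(\cdot,\xi_i).
\end{equation}
Note that $e^v$ is smooth. Near one of these points $p$, let $f^\reg$ denote $f$ minus its multiple of $\log|x-p|$. For $t>0$ consider
\begin{align}
&-\Delta z=2te^v\ \text{ in }\Omega,\qquad z=0\ \text{ on }\pa\Omega,\label{L1}\\
&\pa(3U_*-v)^\reg=0\ \text{ at each }\xi_i,\qquad \pa U_*^\reg=0\ \text{ at each }\eta_j,\label{L2}\\
&\pa^2v-\tfrac12(\pa v)^2-3\,\pa^2U_*^\reg=0\ \text{ at each }\eta_j.\label{L3}
\end{align}
For $l'=0$ and $t\into e^v=\rho_2$ this is \eqref{shadow}. We say that $\Omega$ is \emph{exceptional} if \eqref{L1}--\eqref{L3} has a solution for some $l\ge0$, $l'\ge1$ and $t>0$.

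The analogue of \eqref{L1}--\eqref{L2} on closed surfaces is derived in \cite{llwyz}; see also \cite{os}. The expression in \eqref{L3} appears in \cite{llwyz} too, where the weights are chosen so that it is strictly dominated by a term which is absent for \eqref{toda}. That asymmetric blow-up should require extra conditions was pointed out in \cite{mpw}, and other vanishing estimates are proved in \cite{wwz}.

\begin{thm}\label{general}
Let $(k,\rho_2)$ be admissible for $\Omega$. For every small $\la>0$ problem \eqref{toda} has a solution with parameters $\rho_1^\la=\la\into e^{u_1^\la}$ and $\rho_2$, and $\rho_1^\la\to4\pi k$. Every sequence $\la\to0$ has a subsequence along which
\begin{equation}\label{measures}
\mu_1\rightharpoonup4\pi\sum_{i=1}^l\delta_{\xi_i}+8\pi\sum_{j=1}^{l'}\delta_{\eta_j},\qquad
\mu_2\rightharpoonup4\pi\sum_{j=1}^{l'}\delta_{\eta_j}+te^v\,dx
\end{equation}
for a solution of \eqref{L1}--\eqref{L3} with $l+2l'=k$ and $4\pi l'<\rho_2$. If $l'=0$, then $u_2^\la$ is bounded above and \eqref{expansion} holds along a subsequence.
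\end{thm}

\section{The limit problem}

The first proposition is essentially known, and we include a proof because of the weight. Boundary blow-up was excluded in \cite{lwzhao}; we use the device of \cite{rw}. For the residual masses see \cite{batman,llwyz}.

\begin{prop}\label{blow}
Let $u^n$ solve the weighted system with $g_n\to g$ in $C^\infty(\overline\Omega)$ and $\rho^n\to\rho$. Assume $\rho_2\in(0,\infty)\setminus4\pi\N$ and $\|u^n\|\to\infty$. Along a subsequence, \eqref{measures} and \eqref{L1} hold with $e^{g+v}$ in place of $e^v$, for some $t>0$ and some nonempty set $S=\{\xi_i,\eta_j\}\subset\Omega$. Moreover $U^n\to U_*$ and $u_2^n\to v$ in $C^\infty_{\rm loc}(\overline\Omega\setminus S)$. In particular
$$\rho_1=4\pi(l+2l'),\qquad 4\pi l'<\rho_2,\qquad K_1(u^n)\to+\infty .$$
\end{prop}

\begin{proof}
We have $|u_i^n|\le2\G(\mu_1^n+\mu_2^n)$. So $u^n$ is bounded in $L^1$, and by Jensen's inequality $\la_i^n$ is bounded. We may assume $\la_i^n\to\la_i^*$ and $\mu_i^n\rightharpoonup\mu_i^*$ on $\overline\Omega$.

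Let $S$ be the finite set of points at which $\mu_1^*+\mu_2^*$ has mass at least $\pi$. By (A) and elliptic estimates, $u^n$ converges in $C^\infty_{\rm loc}(\overline\Omega\setminus S)$. The limit is $u_i^*=\G(2\mu_i^*-\mu_j^*)$, where $\{i,j\}=\{1,2\}$. Off $S$ we have $\mu_i^*=\la_i^*e^{g+u_i^*}dx$. Since $\|u^n\|\to\infty$, $S$ is not empty.

{\em Step 1: $S\subset\Omega$.} Suppose $x_0\in S\cap\pa\Omega$. The atom at $x_0$ does not contribute to $u^*$, because $G(\cdot,x_0)=0$. Hence (A) shows that $e^{|u_i^*|}$ lies in every $L^q$ near $x_0$, and so $u^*$ is $C^1$ up to the boundary there.

Apply \eqref{poh} to $u^n$ in $\omega=\Omega\cap B_r(x_0)$, with $r$ small and $y=x_0+s_n\nu(x_0)$. Choose $s_n$ so that the integral over $\pa\Omega\cap B_r(x_0)$ vanishes. The factor multiplying $X\cdot\nu$ there is positive, $(x-x_0)\cdot\nu=O(r^2)$, and $\nu\cdot\nu(x_0)\ge\frac12$. Thus $s_n$ exists and is $O(r^2)$. As $n\to\infty$ the integral over $\Omega\cap\pa B_r(x_0)$ is at most $Cr^2$, while the left side of \eqref{poh} is at least $\pi$. This is impossible for small $r$.

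{\em Step 2: the masses.} At each $p\in S$ we apply (B) to $\log\mu_i^n$. Write $4\pi(m_1,m_2)$ for the atoms at $p$. If $\la_2^*=0$, then $\rho_2\in4\pi\N$. Hence $t:=\la_2^*>0$.

The mean of $u_i^*$ on $\pa B_r(p)$ is $(2(2m_i-m_j)+o(1))\log(1/r)$. If $2m_i-m_j\ge2$, Jensen's inequality shows that $e^{u_i^*}$ is not integrable, and so $\la_i^*=0$. Taking $i=2$ excludes $(0,1)$, $(1,2)$ and $(2,2)$. For the two remaining pairs, taking $i=1$ gives $\la_1^*=0$. This proves \eqref{measures}, and also $K_1(u^n)\to+\infty$.

Finally $u_2^*=v$ with $z=2t\,\G(e^{g+v})$, and $z$ is smooth by (A) and elliptic regularity.
\end{proof}

By symmetry, the solutions are bounded when $\rho$ ranges over a compact subset of $((0,\infty)\setminus4\pi\N)^2$. For the rest of this section $g_n=0$.

To locate the points we pass to the limit in the classical holomorphic invariants of the system. This idea goes back to \cite{ns} for the scalar equation; see \cite{nie} for its use in computing Toda masses. With $\alpha=\pa U$ and $\gamma=\pa V$, put
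\begin{equation}\label{AB}
\mathcal A=\pa\alpha+\pa\gamma-\alpha^2+\alpha\gamma-\gamma^2,\qquad
\mathcal B=\pa^2\alpha-3\alpha\pa\alpha+\alpha^3+\alpha\mathcal A .
\end{equation}

\begin{prop}\label{limit}
In Proposition \ref{blow}, the functions \eqref{AB} built from $U_*$ and $V_*=\frac12(U_*+v)$ extend holomorphically to $\Omega$. Moreover \eqref{L2} and \eqref{L3} hold.
\end{prop}

\begin{proof}
For a solution of \eqref{toda} we have
$$\bar\pa\alpha=-\tfrac14\mu_1,\quad\bar\pa\gamma=-\tfrac14\mu_2,\quad\pa\mu_1=(2\alpha-\gamma)\mu_1,\quad\pa\mu_2=(2\gamma-\alpha)\mu_2 .$$
These give $\bar\pa\mathcal A=0$. Next, $\mathcal B=\pa\mathcal C-\gamma\mathcal C$ with $\mathcal C=\pa\alpha+\alpha\gamma-\alpha^2$, and $\bar\pa\mathcal C=-\frac14\alpha\mu_2$. Hence
$$4\bar\pa\mathcal B=\mu_2\big(-\pa\alpha-\alpha(2\gamma-\alpha)+\mathcal C+\alpha\gamma\big)=0 .$$
The holomorphic functions $\mathcal A^n,\mathcal B^n$ converge locally uniformly off $S$. By the maximum principle they converge locally uniformly in $\Omega$, which proves the first claim.

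In the limit $\gamma=\frac12(\alpha+\pa v)$, so
$$\mathcal A=\tfrac32\big(\pa\alpha-\tfrac12\alpha^2\big)+\tfrac12\mathcal S,\qquad\mathcal S:=\pa^2v-\tfrac12(\pa v)^2 .$$
Place a point of $S$ at the origin and let $a=\pa U_*^\reg$, which is holomorphic there.

At a point $\xi_i$ we have $\alpha=-1/x+a$ and $\pa v=1/x+\pa v^\reg$. Thus $\mathcal A=(3a-\pa v^\reg)(0)/(2x)+O(1)$, which gives the first equation in \eqref{L2}.

At a point $\eta_j$ we have $\alpha=-2/x+a$, and $v$ is smooth. Thus $\mathcal A=3a(0)/x+O(1)$, and so $a(0)=0$. Expanding one order further,
$$\mathcal A(0)=\tfrac92a'(0)+\tfrac12\mathcal S(0),\qquad\mathcal B=\frac{12a'(0)-2\mathcal A(0)}x+O(1).$$
Since $\mathcal B$ has no pole, $\mathcal S(0)=3a'(0)$. This is \eqref{L3}.
\end{proof}

\begin{lemma}\label{profile}
If $l'=0$ in Proposition \ref{blow}, then $u_2^n$ is bounded above and \eqref{expansion} holds with $\la=\la_1^n$.
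\end{lemma}

\begin{proof}
We drop the index $n$. Since $U\ge0$, we have $u_2=2V-U\le2V$ and $\mu_2\le Ce^{2V}$. The limit of $\mu_2$ has no atoms, so (A) bounds $\mu_2$ in every $L^q$. Hence $V\to z/2$ in $C^1(\overline\Omega)$, and $u_2\le C$.

The function $f=2U+\log(2\la)$ solves $-\Delta f=e^{-V}e^f=2\mu_1$. By (C) there are $\xi_i^\la\to\xi_i$ and $\delta_i\to0$ such that $w_i=w_{\delta_i,\xi_i^\la}$ satisfies
\begin{equation}\label{sup}
|\log(2\mu_1)-w_i|\le C\quad\text{in }B_r(\xi_i).
\end{equation}
Evaluating on $\pa B_r(\xi_i)$ shows that $\delta_i^2$ is comparable to $\la$. Since $Pw_i=w_i-\log(8\delta_i^2)+O(1)$, the function $\phi=2U-\sum_iPw_i$ is uniformly bounded.

By the classification in \cite{cl}, $2\delta_i^2\mu_1(\xi_i^\la+\delta_iy)\to8(1+|y|^2)^{-2}$ locally uniformly. By \eqref{sup} and dominated convergence, $\Delta\phi=\sum_ie^{w_i}-2\mu_1\to0$ in $L^1(\Omega)$. Therefore
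$$\into|\nabla\phi|^2\le\|\phi\|_\infty\|\Delta\phi\|_1\to0 .$$
Since $u_1=2U-V$ and $u_2=2V-U$, the expansion follows.
\end{proof}

\section{Construction of the solutions}

\subsection{The truncated functional}
Fix an admissible pair $(k,\rho_2)$. Let $\rho^\pm=4\pi k\pm2\pi$ and $s=\log(1/\la)$. Choose $\Phi\in C^1(\R)$ with
$$\Phi'(\tau)=\min\{\max\{e^\tau,\rho^-\},\rho^+\},$$
so that $\Phi(\tau)=\max\{\rho^-\tau,\rho^+\tau\}+O(1)$. Define
$$J_s(u)=\tfrac12\|u\|^2-\Phi(K_1(u)-s)-\rho_2K_2(u).$$
A critical point of $J_s$ solves \eqref{toda} with $\rho_1=\Phi'(K_1(u)-s)\in[\rho^-,\rho^+]$. If $\rho^-<\rho_1<\rho^+$, then $\rho_1=\la\into e^{u_1}$.

The solutions of \eqref{toda} with parameters $(\rho^\pm,\rho_2)$ form bounded sets. So for large $s$ no critical point has $\rho_1=\rho^+$, since this would require $K_1\ge s+\log\rho^+$. It remains to prove the following.

\begin{prop}\label{crit}
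For every large $s$, $J_s$ has a critical point with $\rho_1\ne\rho^-$.
\end{prop}

\subsection{Domains which are not simply connected}
Let $4\pi m<\rho_2<4\pi(m+1)$. If $m=0$, all the coordinates indexed by $m$ below are omitted, and $L_2=1$.

Take two disjoint smooth curves $\Gamma_1,\Gamma_2\subset\Omega$ parallel to an inner component of $\pa\Omega$. There is a continuous map $\zeta:\overline\Omega\to S^1$ which restricts to a homeomorphism on each of them. Indeed, for $x_0$ in the hole, on the two curves such homeomorphisms can be written as $e^{i\varphi}(x-x_0)/|x-x_0|$ with $\varphi$ real and continuous, and $\varphi$ extends by Tietze's theorem. Define the moments
$$c_j(f)=\into\zeta^je^f\Big/\into e^f,\qquad |c_j(f)|\le1 .$$

\begin{lemma}\label{MT}
Let $n_i\ge0$ be integers and $0<a_i<4\pi(n_i+1)$. There is $C$ such that
$$a_1K_1(u)+a_2K_2(u)\le\tfrac12\|u\|^2+C$$
for all $u\in E$ with $c_j(u_i)=0$ for $1\le j\le n_i$, $i=1,2$.
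\end{lemma}

\begin{proof}
A probability measure on $\overline\Omega$ whose first $n$ moments vanish has at least $n+1$ points in its support. Otherwise, take a polynomial $q$ of degree at most $n$ with $q(0)=1$ which vanishes on the image of the support under $\zeta$. The integral of $q(\zeta)$ would be both $0$ and $1$.

These measures form a weakly compact set. So there are finitely many families of $n+1$ separated balls such that each measure gives mass at least $c>0$ to every ball of some family.

Place $\overline\Omega$ in a flat torus $\Sigma$ and extend $u$ by zero. If $K_i\ge0$, then $\into e^{u_i}\le\int_\Sigma e^{u_i}\le C\into e^{u_i}$, so the hypothesis of (D) holds for $u_i$. If $K_i<0$, we use (D) with $0$ in place of $n_i$, and note that $\log\int_\Sigma e^{u_i}\ge-C$. Since $|\bar u_i|\le\varepsilon\|u\|^2+C$, in all cases
$$\sum_i4\pi(n_i+1)\max\{K_i,0\}\le(\tfrac12+C\varepsilon)\|u\|^2+C_\varepsilon .$$
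Taking $\varepsilon$ small proves the lemma.
\end{proof}

Define $F_s:E\to\C^k\times\C^m$ by
$$F_s(u)=\Big(c_1(u_1),\dots,c_{k-1}(u_1),\ c_k(u_1)-(s+1-K_1(u))_+;\ c_1(u_2),\dots,c_m(u_2)\Big).$$

\begin{lemma}\label{lower}
If $s>0$ and $F_s(u)=0$, then $J_s(u)\ge(\rho^-+\pi)s-C$, with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Since $|c_k|\le1$, we have $K_1\ge s$. If $K_1\ge s+1$, then $c_k(u_1)=0$ as well. Lemma \ref{MT} with $(n_1,n_2)=(k,m)$ and $(a_1,a_2)=(\rho^+,\rho_2)$ gives
$$J_s(u)\ge\rho^+K_1-\rho^+(K_1-s)-C=\rho^+s-C .$$
If $s\le K_1\le s+1$, then $\Phi(K_1-s)\le C$. In this case use Lemma \ref{MT} with $(n_1,n_2)=(k-1,m)$ and $(a_1,a_2)=(\rho^-+\pi,\rho_2)$.
\end{proof}

Let $D_n\subset\C^n$ be the convex hull of $\{(\omega,\dots,\omega^n):\omega\in S^1\}$. It is a convex body with $0$ in its interior; let $|\cdot|_n$ be its gauge. By a classical theorem of Carath\'eodory, each $c\in\pa D_n$ is the moment vector of a unique probability measure on $S^1$, and this measure has at most $n$ atoms. By uniqueness, it depends continuously on $c$ in the weak topology. Put $D=D_k\times D_m$.

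\begin{lemma}\label{test}
For each $s>0$ and $M>0$ there is a continuous map $h_0:D\to E$ such that $J_s\circ h_0\le-M$ on $\pa D$ and $\deg(F_s\circ h_0,\operatorname{int}D,0)=1$.
\end{lemma}

\begin{proof}
Fix $r>0$ so that the $r$-neighbourhoods of $\Gamma_1$ and $\Gamma_2$ are disjoint and lie in $\Omega$. Let $L>1$ be large. For $(c,c')\in D$ put $L_1=L^{|c|_k}$ and $L_2=L^{|c'|_m}$. Let $\sigma_1,\sigma_2$ be the measures associated with $c/|c|_k$ and $c'/|c'|_m$, carried to $\Gamma_1,\Gamma_2$ by $\zeta^{-1}$. Set
$$\varphi_i(x)=\log\int\max\Big\{1,\min\Big\{L_i,\frac r{|x-y|}\Big\}\Big\}^4d\sigma_i(y),\qquad
h_0(c,c')=\big(\varphi_1-\tfrac12\varphi_2,\ \varphi_2-\tfrac12\varphi_1\big),$$
with $\varphi_i=0$ if $L_i=1$. The map $h_0$ is continuous, and the $\varphi_i$ are nonnegative with disjoint supports. Moreover
$$|\nabla\varphi_i|\le4\min\{L_i/r,\ 1/\operatorname{dist}(x,\operatorname{supp}\sigma_i)\}.$$
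Consequently
$$\tfrac12\|h_0\|^2=\tfrac14\into\big(|\nabla\varphi_1|^2+|\nabla\varphi_2|^2\big)\le8\pi k\log L_1+8\pi m\log L_2+C,\qquad K_i(h_0)\ge2\log L_i-C .$$
Since $\Phi(\tau)\ge\rho^+\tau-C$, we get
$$J_s(h_0)\le-4\pi\log L_1-2(\rho_2-4\pi m)\log L_2+\rho^+s+C .$$
On $\pa D$ one of the $L_i$ equals $L$, so the first claim holds for large $L$.

If $L_i=L$, the normalized exponential of the $i$-th component of $h_0$ is weakly close to $\sigma_i$, uniformly as $L\to\infty$. So when $|c|_k=1$ we have $K_1>s+1$, and the first block of $F_s\circ h_0$ is close to $c$. When $|c'|_m=1$, the second block is close to $c'$. Hence the linear homotopy from $F_s\circ h_0$ to the identity has no zero on $\pa D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit} when $\Omega$ is not simply connected]
Fix $s$ large, and take $h_0$ from Lemma \ref{test} with $M=1$. For $\tau\ge1$ let
$$I_\tau=J_s+\tfrac{\tau-1}2\|u\|^2,\qquad b(\tau)=\inf_h\max_DI_\tau\circ h,$$
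where $h:D\to E$ is continuous and equals $h_0$ on $\pa D$. Each $F_s\circ h$ has a zero, so Lemma \ref{lower} gives
$$b(\tau)\ge b(1)\ge(\rho^-+\pi)s-C>0 .$$
For $\tau$ near $1$ we have $I_\tau\circ h_0<0$ on $\pa D$.

We apply Struwe's monotonicity argument \cite{struwe}. The function $b$ is nondecreasing, so $b'(\tau)$ exists for almost every $\tau$. For such a $\tau$, take $\tau_n\downarrow\tau$ and maps $h_n$ with $\max I_{\tau_n}\circ h_n\le b(\tau_n)+\tau_n-\tau$. For large $n$, the points $u\in h_n(D)$ with $I_\tau(u)\ge b(\tau)-(\tau_n-\tau)$ satisfy $\frac12\|u\|^2\le b'(\tau)+3$. The deformation lemma then gives a bounded Palais--Smale sequence for $I_\tau$ at level $b(\tau)$. As the $\nabla K_i$ are compact, we obtain a critical point $u_\tau$ at that level.

This $u_\tau$ solves \eqref{toda} with parameters $(\Phi'(K_1-s)/\tau,\ \rho_2/\tau)$. Let $\tau\downarrow1$ along a sequence. If $u_\tau$ were unbounded, Proposition \ref{blow} would give $K_1\to+\infty$. The first parameter would then tend to $\rho^+\notin4\pi\N$, contradicting the same proposition. So a subsequence converges to a critical point $u$ of $J_s$ with
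$$J_s(u)\ge(\rho^-+\pi)s-C .$$
Critical points with $\rho_1=\rho^-$ lie in a bounded set independent of $s$, on which $J_s\le\rho^-s+C$. For large $s$, $u$ is not one of them.
\end{proof}

\subsection{Simply connected domains}
Let $d_{ij}$ be the Leray--Schauder degree of $u-\rho_1\nabla K_1(u)-\rho_2\nabla K_2(u)$ in a large ball, for $\rho\in(4\pi i,4\pi(i+1))\times(4\pi j,4\pi(j+1))$.

\begin{lemma}\label{degree}
If $\Omega$ is simply connected, then $d_{10}=d_{01}=d_{21}=0$, while $d_{00}$ and $d_{11}$ are odd.
\end{lemma}

\begin{proof}
A Riemann map $f$ turns \eqref{toda} into the weighted system in the unit disk, with $g=\log|f'|^2$. By Proposition \ref{blow}, the homotopy $\tau g$, $0\le\tau\le1$, preserves the degree. So we may assume that $\Omega$ is the disk.

Then \eqref{star} fails for $\rho=(6\pi,\pi)$, $(\pi,6\pi)$ and $(10\pi,6\pi)$. This gives the three zeros.

For the parity we argue as in \cite{mr}. If $\rho_1=\rho_2$, the map commutes with the exchange of $u_1$ and $u_2$. Its degree is therefore congruent modulo $2$ to the degree of its restriction to the fixed subspace $\{u_1=u_2\}$; see \cite{nuss}. The restriction is the Dirichlet problem $-\Delta f=\rho_1e^f/\into e^f$. Its solutions are radial \cite{gnn}, so they are
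$$f=2\log\frac{1+a}{1+a|x|^2},\qquad\rho_1=\frac{8\pi a}{1+a}.$$
They are bounded for $\rho_1\in[0,6\pi]$. Hence the restricted degree is $1$ in that range.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit} when $\Omega$ is simply connected]
By Lemma \ref{degree} and admissibility, the degrees at $(\rho^-,\rho_2)$ and $(\rho^+,\rho_2)$ differ.

Let $B_R\subset E$ be an open ball containing all solutions at $(\rho^-,\rho_2)$. For large $s$ we have $\Phi'(K_1-s)=\rho^-$ on $\overline B_R$. So the degree of $\nabla J_s$ in $B_R$ is the degree at $(\rho^-,\rho_2)$.

Now fix $s$, and replace $\Phi'(K_1-s)$ by $(1-\tau)\Phi'(K_1-s)+\tau\rho^+$, $0\le\tau\le1$. Along an unbounded sequence of zeros we would have $K_1\to+\infty$ and hence $\rho_1\to\rho^+$, which Proposition \ref{blow} excludes. So the degree of $\nabla J_s$ in a sufficiently large ball is the degree at $(\rho^+,\rho_2)$. Therefore $J_s$ has a critical point outside $B_R$, and for this point $\rho_1\ne\rho^-$.
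\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For every small $\la$ we have found a solution with $\rho_1^\la=\la\into e^{u_1^\la}\in(\rho^-,\rho^+)$. As $\la\to0$, $K_1(u^\la)\to+\infty$, and so $\|u^\la\|\to\infty$. By Proposition \ref{blow}, every limit of $\rho_1^\la$ lies in $4\pi\N\cap[\rho^-,\rho^+]=\{4\pi k\}$. The other claims follow from Propositions \ref{blow} and \ref{limit} and Lemma \ref{profile}.
\end{proof}

\section{Generic domains and proof of Theorems \ref{main} and \ref{generic}}

We follow the general scheme of boundary perturbation in \cite{henry}. The key point is that a failure of transversality forces part of the boundary to be analytic.

\begin{lemma}\label{arc}
Let $U_*,v,t$ satisfy \eqref{Uv} and \eqref{L1}. Let $\psi,\phi$ be real functions, smooth in a neighbourhood of $\pa\Omega$ in $\overline\Omega$, which satisfy $-\Delta\psi=2te^v\psi$ and $\Delta\phi=0$ there. Suppose that
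$$\psi=\phi=0,\qquad\psi_\nu v_\nu=\phi_\nu(U_*)_\nu\qquad\text{on }\pa\Omega .$$
If $\psi_\nu\not\equiv0$, then $\pa\Omega$ contains a real analytic arc.
\end{lemma}

\begin{proof}
Take a short arc $\Gamma\subset\pa\Omega$ on which $\psi_\nu\ne0$, and a simply connected one-sided neighbourhood of it. There $\pa\bar\pa v=-\frac t2e^v$ and $\pa\bar\pa\psi=-\frac t2e^v\psi$. It follows that the functions
$$\mathcal S=\pa^2v-\tfrac12(\pa v)^2,\qquad\mathcal T=\pa^2\psi-\pa v\,\pa\psi,\qquad\mathcal M=\pa U_*\,\pa\phi$$
are holomorphic. They are smooth up to $\Gamma$.

A function $f$ which vanishes on $\Gamma$ has $\pa f=\frac12\bar\nu f_\nu$ there. So the boundary condition says that $\pa v\,\pa\psi=\mathcal M$ on $\Gamma$. Also $\pa\bar\pa\psi=0$ on $\Gamma$. Differentiating along $\Gamma$, we get
$$d(\pa\psi)=\pa^2\psi\,dx=(\mathcal T+\mathcal M)\,dx .$$
Thus $\pa\psi$ agrees on $\Gamma$ with a holomorphic primitive $\mathcal P$ of $\mathcal T+\mathcal M$. After shrinking the neighbourhood, $\mathcal P$ has no zeros. Then $\pa v$ agrees on $\Gamma$ with the holomorphic function $\mathcal R=\mathcal M/\mathcal P$. Differentiating along $\Gamma$ once more,
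$$\mathcal R'\,dx=\pa^2v\,dx+\pa\bar\pa v\,d\bar x=\big(\mathcal S+\tfrac12\mathcal R^2\big)dx-\tfrac t2\,d\bar x .$$
Since $t>0$, it follows that $\bar x=f(x)$ on $\Gamma$, for a function $f$ which is holomorphic on one side and smooth up to $\Gamma$.

Let $\kappa$ map a half-disk conformally onto a one-sided neighbourhood of a subarc, sending the diameter to that subarc. On the open diameter $\kappa$ is smooth and $\kappa'\ne0$. The functions $\kappa+f\circ\kappa$ and $i(\kappa-f\circ\kappa)$ are real there, so they extend by Schwarz reflection. Hence $\kappa$ is analytic on the diameter.
\end{proof}

Fix $l\ge0$ and $l'\ge1$. Pull back $z$ and the points $\xi_i,\eta_j$ from $\Omega_\theta$ to $\Omega_0$ by $\mathrm{id}+\theta$. Then \eqref{L1}--\eqref{L3} becomes an equation $\mathcal F(\theta,Z)=0$. The unknown $Z=(z,\xi,\eta,t)$ ranges over an open subset of $(H^5\cap H^1_0)(\Omega_0)\times\R^{2(l+l')+1}$, and $\mathcal F$ takes values in $H^3(\Omega_0)\times\C^{l+2l'}$.

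Since $H^5\subset C^3$, the map $\mathcal F$ is $C^1$ in $Z$ and along any finite dimensional space of variations of $\theta$. These derivatives are continuous in $(\theta,Z)$. The operator $D_Z\mathcal F$ is Fredholm, of index
\begin{equation}\label{index}
2(l+l')+1-2(l+2l')=1-2l'<0 .
\end{equation}

\begin{lemma}\label{onto}
If $\mathcal F(\theta,Z)=0$ and $\pa\Omega_\theta$ contains no analytic arc, then the full derivative of $\mathcal F$ at $(\theta,Z)$ is onto.
\end{lemma}

\begin{proof}
We work in $\Omega=\Omega_\theta$, and write $S=\{\xi_i,\eta_j\}$ and $\mathcal L=-\Delta-2te^v$. Keep $t$ and the points fixed. Vary $z$ arbitrarily, and move the domain by a smooth vector field $X$ which vanishes near $S$.

Let $\dot U$ and $\dot v$ be the derivatives of $U_*$ and $v$ at fixed $x$. By Hadamard's formula, $\dot U$ is harmonic in $\Omega$ and equals $-(X\cdot\nu)(U_*)_\nu$ on $\pa\Omega$. The function $\dot v$ is an arbitrary element of $H^5(\Omega)$ equal to $-(X\cdot\nu)v_\nu$ on $\pa\Omega$. The derivative of $\mathcal F$ has components
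$$\mathcal L\dot v,\qquad\pa(3\dot U-\dot v)(\xi_i),\qquad\pa\dot U(\eta_j),\qquad(\pa^2\dot v-\pa v\,\pa\dot v-3\pa^2\dot U)(\eta_j).$$

The range of the full derivative contains that of $D_Z\mathcal F$, so it is closed. Consider a functional which annihilates it. It consists of $\Psi\in H^3(\Omega)^*$ and $a_i,b_j,c_j\in\C$ such that
\begin{equation}\label{ann}
\Psi(\mathcal L\dot v)+\ell_1(\dot v)+\ell_2(\dot U)=0,
\end{equation}
where
\begin{align*}
\ell_1(f)&=\operatorname{Re}\Big(-\sum_ia_i\pa f(\xi_i)+\sum_jc_j(\pa^2f-\pa v\,\pa f)(\eta_j)\Big),\\
\ell_2(f)&=\operatorname{Re}\Big(3\sum_ia_i\pa f(\xi_i)+\sum_j(b_j\pa f-3c_j\pa^2f)(\eta_j)\Big).
\end{align*}
We must show that this functional is zero.

Take first $X=0$. Then \eqref{ann} shows that $\ell_1$ vanishes on the Dirichlet kernel of $\mathcal L$. By the Fredholm alternative there is a distribution $\psi$, smooth on $\overline\Omega\setminus S$, with $\mathcal L\psi=-\ell_1$ and $\psi=0$ on $\pa\Omega$. The difference $\Psi-\psi$ annihilates $\mathcal L(H^5\cap H^1_0)$, so it is an element of that kernel. Adding it to $\psi$, we may assume $\Psi=\psi$. Let also $\phi$ solve $-\Delta\phi=\ell_2$ with $\phi=0$ on $\pa\Omega$.

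For general $X$, Green's formula gives
$$\Psi(\mathcal L\dot v)+\ell_1(\dot v)=\int_{\pa\Omega}\psi_\nu\dot v,\qquad\ell_2(\dot U)=-\int_{\pa\Omega}\phi_\nu\dot U .$$
Since $X\cdot\nu$ is arbitrary, \eqref{ann} yields $\psi_\nu v_\nu=\phi_\nu(U_*)_\nu$ on $\pa\Omega$. By Lemma \ref{arc}, $\psi_\nu\equiv0$. Since $(U_*)_\nu<0$, also $\phi_\nu\equiv0$. By unique continuation, $\psi$ and $\phi$ vanish in $\Omega\setminus S$.

So $\psi$ and $\phi$ are finite sums of derivatives of Dirac masses. If one of them were nonzero at a point, the top order part of $\ell_1$ or of $\ell_2$ at that point would be divisible by $\Delta$. But $\ell_1$ and $\ell_2$ have order at most two, and their second order parts are trace free. Hence $\psi=\phi=0$ and $\ell_1=\ell_2=0$. This gives $a_i=b_j=c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The second assertion follows from Propositions \ref{blow} and \ref{limit}. We prove the first.

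{\em Step 1: the $\theta$ for which $\pa\Omega_\theta$ contains an analytic arc form a meagre set.} Let $(y_i)$ be dense in $\pa\Omega_0$. For such a $\theta$ there are $i$ and $N$ with the following property: for all $n$, the $n$-th arclength derivative of the curvature of $\pa\Omega_\theta$ at $y_i+\theta(y_i)$ is at most $N^{n+1}n!$ in modulus. For fixed $i$ and $N$ this is a closed condition. It has empty interior, because the $n$-th derivative can be changed by any amount by a perturbation which is arbitrarily small in $C^{n+1}$, and $n$ is arbitrary.

{\em Step 2: the other $\theta$.} Fix $l$ and $l'$, and let $(\theta_0,Z_0)$ be a zero of $\mathcal F$ such that $\pa\Omega_{\theta_0}$ has no analytic arc. By Lemma \ref{onto} there is a finite dimensional space $Y$ of variations of $\theta$ such that the derivative of $\mathcal F$ along $Y$ and $Z$ is onto at $(\theta_0,Z_0)$. This persists in an open neighbourhood $\mathcal N$.

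Choose a smaller closed neighbourhood $\mathcal N'\subset\mathcal N$, in which $z$ is bounded in $H^5$ and $(\xi,\eta,t)$ stays in a compact set. Let $\mathcal E\subset\Theta$ be the projection of $\mathcal F^{-1}(0)\cap\mathcal N'$. By elliptic regularity, $\mathcal E$ is closed.

For any $\theta_1$, the set of pairs $(y,Z)$ with $y\in Y$, $(\theta_1+y,Z)\in\mathcal N$ and $\mathcal F(\theta_1+y,Z)=0$ is a $C^1$ manifold. By \eqref{index} its dimension is less than $\dim Y$, so its projection to $Y$ has measure zero. Hence $\theta_1+y\notin\mathcal E$ for arbitrarily small $y$, and $\mathcal E$ is nowhere dense.

By separability, countably many neighbourhoods $\mathcal N'$ cover the zeros under consideration. Taking the union over $l$ and $l'$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solutions of Theorem \ref{general}. Every limit has $2l'\le k$ and $4\pi l'<\rho_2$, and $l'\ge1$ is possible only if $\Omega$ is exceptional. So each of the three assumptions forces $l'=0$, and the conclusion follows from Theorem \ref{general}.
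\end{proof}

\section{The disk and proof of Theorem \ref{disk}}

Put $r=\rho_2/4\pi$. In the disk, \eqref{star} at $\rho=(4\pi k,\rho_2)$ reads $k^2-kr+r^2-k-r<0$. The left side equals $r(r-2)$ for $k=1$ and $(r-1)(r-2)$ for $k=2$, and it is positive for $k\ge3$. So it is strictly positive for every non-admissible pair. This persists under small changes of $\rho$ and $C^1$-small changes of the domain, which proves (1).

To prove (2), let $1<r\le\frac54$ and take a limit as in Proposition \ref{blow}, with $l+2l'=2$. Write $U_*=4\pi G(\cdot,p_1)+4\pi G(\cdot,p_2)$, where $p_1=p_2$ if $l'=1$. We show that $p_1=p_2=0$ when $r$ is close to $1$. Constants below do not depend on $r$.

On the circle $x=e^{i\vartheta}$, let $\av f$ be the mean of $f$ and $f_n$ its Fourier coefficients, and let $\mathsf D=-i\,d/d\vartheta$. The functions $b=-x\pa U_*$ and $y=-x\pa V_*$ are real, with means $2$ and $r$. Set
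$$\beta=b-2,\qquad\tilde y=y-r,\qquad\sigma=\beta+\tilde y,\qquad N=\beta^2-\beta\tilde y+\tilde y^2\ge0 .$$
Since $b$ is a sum of two Poisson kernels, $\beta_n=\bar p_1^{\,n}+\bar p_2^{\,n}$ for $n\ge1$.

On the circle, $\pa\bar\pa U_*=0$ and $\pa\bar\pa V_*=-t/4$. So \eqref{AB} gives
\begin{align*}
-x^2\mathcal A&=F+\mathsf D\sigma,\qquad F:=b^2-by+y^2-b-y+t/4,\\
x^3\mathcal B&=b(F+\mathsf D\sigma)-\big(b^3+3b\mathsf Db+\mathsf D^2b-3b^2-3\mathsf Db+2b\big).
\end{align*}
By Proposition \ref{limit}, the Fourier coefficients of both functions vanish for $n\le0$. As $F$ and $\sigma$ are real, the first identity gives $F_0=0$ and $F_n=n\sigma_n$ for $n\ge1$. That is,
\begin{equation}\label{F1}
\av N+t/4=(r-1)(2-r),\qquad(n+3-2r)\sigma_n=(6-3r)\beta_n+N_n\quad(n\ge1).
\end{equation}
The real part of the mean of the second identity gives $\av{bF}=\av{b^3}-3\av{b^2}+4$. That is,
\begin{equation}\label{F2}
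2\sum_{n\ge1}n\operatorname{Re}(\bar\beta_n\sigma_n)=3\av{\beta^2}+\av{\beta^3}.
\end{equation}

Let $e=|\beta_1|+|\beta_2|$. By \eqref{F1}, $\av N$ and $e$ tend to $0$ as $r\to1$. Also $|p_i|^2\le Ce$, so
$$\sum_{n\ge1}|\beta_n|\le Ce,\qquad\|\beta\|_\infty\le Ce .$$
Since $|N_n|\le\av N$, \eqref{F1} gives $|\sigma_n|\le(3|\beta_n|+\av N)/n$. Therefore $\av N\le Ce^2+C\av N^2$, and so $\av N\le Ce^2$ for $r$ near $1$.

The number $n(6-3r)/(n+3-2r)$ is at most $3$ for all $n$, and at most $12/5$ for $n=1,2$. Inserting \eqref{F1} into \eqref{F2}, we obtain
$$3\av{\beta^2}-Ce^3\le3\av{\beta^2}-\tfrac65\big(|\beta_1|^2+|\beta_2|^2\big)+Ce^3 .$$
Thus $e^2\le Ce^3$, which forces $e=0$ when $r$ is close to $1$. Hence $p_1=p_2=0$, and the only blow-up point is an asymmetric one at the origin. \qed

\end{document}
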